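\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{step}{Step}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\II}{\mathcal I}
\newcommand{\MM}{\mathcal M}
\newcommand{\WW}{\mathcal W}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\pp}{\mathbb P}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\numberwithin{equation}{section}

\title[Fake quadrics with two involutions]{A fake quadric with two involutions is not simply connected}
\author{Claude}
\date{Autonomous unpublished manuscript}
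\begin{document}

\begin{abstract}
We study fake quadrics, that is, minimal complex surfaces of general type with $p_g=0$ and $K^2=8$. It is an old question of Hirzebruch whether one of them is simply connected. We prove that the answer is negative for all fake quadrics with at least two involutions: their fundamental group has a nontrivial representation in $SO(3)$. It follows that the covers of singular Godeaux surfaces, which recently gave the first fake quadrics with finite fundamental group, can never give a simply connected one.

The proof counts flat bundles of rank two on a quotient orbifold by means of Segre numbers of Hilbert schemes. The same count gives an exact relation for the first homology group when the fundamental group has odd order.
\smallskip

\noindent 2020 Mathematics Subject Classification: 14J29, 14J50, 14J60.
\end{abstract}
\maketitle

\section{Introduction}

A {\em fake quadric} is a minimal complex surface of general type with $p_g=0$ and $K^2=8$. Involutions of these surfaces were studied in \cite{DMP}. Pardini \cite{Pa} classified the involutions with rational quotient, found that the surface is then a free quotient of a product of curves, and asked whether all fake quadrics are of this form. The extreme form of the question goes back to Hirzebruch (cf.\ \cite[pp.~779--780]{Hi}): can a fake quadric be simply connected?

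The classical examples are quotients of the bidisk. In 2026 Szab\'o \cite{Sz1} found one that is not. Then Borisov and Rito \cite{BR} and Szab\'o \cite{Sz2} found fake quadrics with finite fundamental group, of orders $4000$ and $875$. Both are covers of degree $8$ of a numerical Godeaux surface with singularities $2A_1+2A_3$, branched only at the singular points. With other configurations of singularities this method gives simply connected surfaces with $p_g=0$ and $K^2=5,6$ (\cite{Sz2}). So it is natural to look for a simply connected fake quadric in the same way; $875$ is the smallest order found in the computer search of \cite{Sz2}.

We show that the symmetry used in such constructions itself forces the fundamental group to be nontrivial.

\begin{thm}\label{A}
Let $S$ be a fake quadric with two distinct involutions. Then there is a nontrivial homomorphism $\pi_1(S)\to SO(3)$.
\end{thm}

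The obstruction is not topological, since the group actions that we exclude have the same fixed point data as linear actions on $\pp^1\times\pp^1$. Theorem \ref{A} has the following consequences.

\begin{cor}\label{cyclic}
Let $S$ be a simply connected fake quadric. Then $S$ has at most one involution, and the automorphisms acting trivially on $H^2(S,\Z)$ form a cyclic subgroup of index $\le2$ of $\Aut(S)$.
\end{cor}

\begin{cor}\label{godeaux}
Let $\Si$ be the canonical model of a numerical Godeaux surface with singularities $2A_1+2A_3$, or of a numerical Campedelli surface with six nodes. Then no finite cover of $\Si$ branched only at the singular points is a simply connected fake quadric.
\end{cor}

The method also gives exact information when the fundamental group is finite.

\begin{thm}\label{B}
Let $S$ be a fake quadric with $\pi_1(S)$ finite of odd order, and let $G\subset\Aut(S)$ be isomorphic to $\Z_2^2$. Assume that $H_1(S,\Z)^G=0$, and let $H_1(S,\Z)=N_1\oplus N_2\oplus N_3$ be the decomposition according to the nontrivial characters of $G$. Then
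$$|N_1|+|N_2|+|N_3|=17.$$
\end{thm}

For comparison, the surface of \cite{Sz2} with group of order $875$ has $H_1=\Z_5\oplus\Z_5\oplus\Z_7$. We do not settle Hirzebruch's question for surfaces with at most one involution.

Theorem \ref{A} is proved by computing one number in two ways. Two involutions generate a dihedral group $G$, and a two-dimensional projective representation of $G$ gives a flat bundle on the orbifold $S/G$. If $S$ is simply connected, this is the only flat bundle with its local monodromies. On the other hand, these bundles are counted by a Donaldson invariant of the resolution of $S/G$. For $G=\Z_2^2$ the invariant is the virtual number of trisecant lines of a Campedelli surface of degree $21$ in $\pp^7$, which is $15$.

The link between instantons and flat connections on orbifolds comes from Fintushel and Stern \cite{FS} and from Kronheimer \cite{Kr}, who computed a Donaldson invariant of the Kummer surface by counting flat connections. We use it in the opposite direction. Our computation is in the spirit of Kotschick's for the Barlow surface \cite{Ko}, and it relies on Mochizuki's wall-crossing formula \cite{Mo} and on the Segre numbers listed in \cite{Le}. Dihedral quotients of quaternionic fake quadrics were studied in \cite{DR}.

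In \S2 we determine the fixed point data of $G$, and in \S3 we compare sheaves on $S$ with sheaves on the resolved quotient. The bundles to be counted are described in \S4, and \S5 contains the proof of Theorem \ref{A}. The other statements are proved in \S6.
\medskip

\noindent{\bf Notation and conventions.} We work over $\C$. An {\em involution} is an automorphism of order $2$. Line bundles are often written additively. For a sheaf of rank $2$ we set $\Delta=4c_2-c_1^2$. If $N$ is a $G$-linearized sheaf, then $\chi^G(N)=\sum(-1)^i\dim H^i(N)^G$. The Hilbert scheme of $n$ points of a surface $Y$ is $Y^{[n]}$, and $H^{[n]}$ is the tautological bundle of a line bundle $H$. Projective bundles parametrize quotients of rank one.

\section{Involutions}

Until the end of \S5, $S$ is a fake quadric such that:
\begin{equation}\label{hyp}
\text{every homomorphism }\pi_1(S)\to SO(3)\text{ is trivial.}
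\end{equation}
Then $H_1(S,\Z)=0$, and $\Pic(S)=H^2(S,\Z)$ is unimodular of signature $(1,1)$. By \cite{Mi}, a smooth rational curve of square $-b\le -2$ on $S$ would satisfy $(b+1)^2/b\le 3c_2-K_S^2=4$. So $S$ contains no smooth rational curve, and $K_S$ is ample. Stability on $S$ always means slope stability with respect to $K_S$.

\begin{lem}\label{fixed}
\begin{itemize}
\item[i)] An automorphism $g\ne1$ has finitely many fixed points. There are four if $g$ acts trivially on $H^2(S,\Z)$.
\item[ii)] Every involution acts trivially on $H^2(S,\Z)$.
\item[iii)] If $S$ has an involution, then $\Pic(S)=\{\OO(c,d)\}$ is a hyperbolic plane, with $\OO(c,d)^2=2cd$, $K_S=\OO(2,2)$ and $\chi(\OO(c,d))=(c-1)(d-1)$. Effective classes have $c,d\ge0$.
\item[iv)] For any linearization of $\OO(c,d)$, the alternating trace of an involution on its cohomology is $\pm1$ if $c,d$ are both even, and is $0$ otherwise.
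\end{itemize}
\end{lem}
\begin{proof}
Let $g$ have prime order $p$. It fixes $K_S$, so its trace on $H^2$ is $2$ or $0$, and its fixed locus has Euler number $4$ or $2$. By Smith's inequality, the total mod $p$ Betti number of the fixed locus is at most $4$. Hence its first Betti number is at most $1$. A fixed curve would thus be smooth and rational, so there is none. This and the Lefschetz formula give i). For an involution $\si$ the holomorphic Lefschetz formula now gives exactly four fixed points, whence ii).

Linearize $N\in\Pic(S)$ for $\si$, and let $m$ be the number of fixed points where $\si$ acts on $N$ by $-1$. The alternating trace of $\si$ is $(4-2m)/4$. Hence $m$ is even and the trace is $0$ or $\pm1$; it is congruent to $\chi(N)$ modulo $2$. Blow up the fixed points and subtract from $N$ the $m$ corresponding exceptional curves. The resulting bundle descends to the quotient, so $N^2-m$ is even. Therefore $\Pic(S)$ is even. Since $K_S$ is characteristic of square $8$, we may write it as $\OO(2,2)$. An irreducible curve of class $(c,d)$ has $c+d>0$ and arithmetic genus $(c+1)(d+1)>0$, so $c,d\ge0$. This proves iii) and iv).
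\end{proof}

From now on we assume that $S$ has two distinct involutions. The dihedral group they generate contains a dihedral group $G$ of order $2p$ with $p$ prime, where $G=\Z_2^2$ if $p=2$. The group $G$ acts trivially on $\Pic(S)$.

\begin{lem}\label{flat}
\begin{itemize}
\item[i)] A semistable bundle of rank $2$ on $S$ has $\Delta\ge0$. If $\Delta=0$, then it is $N\oplus N$ for a line bundle $N$.
\item[ii)] $\OO(3,2)$ and $\OO(3,3)$ have no higher cohomology.
\end{itemize}
\end{lem}
\begin{proof}
i) The inequality is Bogomolov's. By \cite{Do}, a stable bundle with $\Delta=0$ comes from an irreducible representation of $\pi_1(S)$ in $PU(2)=SO(3)$, against (\ref{hyp}). A strictly semistable bundle is an extension of $I_W\otimes N'$ by $N$, with $K_S(N-N')=0$ and $\Delta=4\,\mathrm{length}(W)-(N-N')^2$. If $\Delta=0$, the index theorem gives $W=\emptyset$ and $N=N'$. The extension splits because $q(S)=0$.

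ii) For $\OO(3,3)$ use Kodaira vanishing. For $\OO(3,2)$, by duality it suffices to split every extension $0\to\OO(-1,0)\to E\to\OO\to0$. By i), $E$ is unstable, so it contains a line bundle $N$ with $K_SN\ge0$. The map $N\to\OO$ is nonzero, hence it is an isomorphism.
\end{proof}

An involution acts by $-1$ on the tangent space at each of its fixed points, so no point is fixed by all of $G$. If $p=2$, then $\Si:=S/G$ has six nodes. If $p$ is odd, then $\Si$ has four nodes and two further singular points. The latter are the images of the four fixed points of an element $r$ of order $p$; let $P_1,P_2$ represent the two orbits.

For $p$ odd every line bundle has a $G$-linearization, as $H^2(G,\C^*)=0$. The action of $r$ does not depend on its choice. We write the weights of $r$ as elements of $\F_p$.

\begin{lem}\label{weights}
Let $p$ be odd. One can choose $P_1,P_2$ so that $\OO(1,0)$ and $\OO(0,1)$ have weights $u,v$ at $P_1$ and $u,-v$ at $P_2$, with $uv\ne0$. The cotangent weights are $2u,2v$ at $P_1$ and $2u,-2v$ at $P_2$.
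\end{lem}
\begin{proof}
Let $u_i,v_i$ be the weights of the two bundles at $P_i$, and let $e_i$ be the product of the cotangent weights. At the other point of the orbit all weights change sign. We apply the localization formula in mod $p$ equivariant cohomology to the class $1$ and to the three products of the two generators. It gives
$$e_2=-e_1,\quad u_1^2=u_2^2,\quad v_1^2=v_2^2,\quad 2(u_1v_1-u_2v_2)=e_1.$$
Hence $u_2v_2=-u_1v_1$ and $e_i=4u_iv_i$. The sum of the cotangent weights at $P_i$ is the weight $2u_i+2v_i$ of $K_S$, so they are $2u_i,2v_i$. Finally, choose $P_2$ in its orbit with $u_2=u_1$.
\end{proof}

We choose $r$ so that $2u=1$, and we set $a=2v$. The two singular points have types $\frac1p(1,a)$ and $\frac1p(1,-a)$. Let $\zeta=e^{2\pi i/p}$. By the holomorphic Lefschetz formula, the alternating trace of $r$ on the cohomology of $\OO(c,d)$ is $\varphi_c(\zeta^u)\varphi_d(\zeta^v)$, where $\varphi_c(z)=z^c/(1-z^2)+z^{-c}/(1-z^{-2})$. We have
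\begin{equation}\label{phi}
\varphi_0=1,\qquad\varphi_1=0,\qquad\varphi_2=-1,\qquad\varphi_3=-z-z^{-1}.
\end{equation}

\begin{lem}\label{chi}
Let $N$ be a $G$-linearized line bundle of class $(c,d)$, with $0\le c,d\le3$ and $(c,d)\ne(0,0),(2,2),(3,3)$. Then $\chi^G(N)\le0$.
\end{lem}
\begin{proof}
We average the traces over $G$. By Lemma \ref{fixed}, iv), the involutions contribute only for $(2,0)$ and $(0,2)$, and then at most $1$ each. For $p=2$ this gives $4\chi^G(N)\le2$ in all cases. For $p$ odd, (\ref{phi}) shows that the sum of the traces over $\langle r\rangle$ is $-p$ for these two classes and $0$ for the others.
\end{proof}

\section{The quotient surface}

Let $\pi\colon Y\to\Si$ be the minimal resolution. Then $p_g(Y)=q(Y)=0$, and $k:=K_Y^2$ equals $8$ minus the number of exceptional curves. So $k=2$ if $p=2$, and $k\le1$ otherwise.

Let $F$ be a torsion free sheaf on $Y$. We restrict it to the complement of the exceptional curves, pull it back to $S$ and extend it reflexively. The result is a $G$-linearized vector bundle $F^\sharp$ on $S$.

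Let $x\in\Si$ be a singular point, and let $U_x\subset Y$ be the preimage of a small contractible Stein neighbourhood. The exceptional curve is a chain $Z_x=E_1+\dots+E_l$ with $E_i^2=-b_i\le-2$; we denote its type by $[b_1,\dots,b_l]$. The group $\Pic(U_x)$ is free on the classes $\om_i$ with $\om_iE_j=\delta_{ij}$. We give it the scalar product for which $(\langle\om_i,\om_j\rangle)$ is the inverse of the matrix $(-E_iE_j)$. For line bundles $N,N'$ on $Y$, with restrictions $N_x,N'_x$ to $U_x$, one has
\begin{equation}\label{inter}
NN'=\frac{N^\sharp N'^\sharp}{|G|}-\sum_x\langle N_x,N'_x\rangle .
\end{equation}

We recall some standard toric facts. Let $x$ have type $\frac1m(1,e)$, with $m/e=[b_1,\dots,b_l]$, and let $ee'\equiv1\pmod m$, $0<e'<m$. Then
\begin{equation}\label{toric}
|\om_l|^2=\frac{e'}m,\qquad\langle K_Y,\om_l\rangle=1-\frac{1+e'}m .
\end{equation}
The fibre of $\om_i^\sharp$ has weight $-\alpha_i$, where $\alpha_{l+1}=0$, $\alpha_l=1$ and $\alpha_{i-1}=b_i\alpha_i-\alpha_{i+1}$.

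\begin{lem}\label{short}
The shortest vectors of $\om_j+2\Pic(U_x)$ are exactly $\pm\om_j$.
\end{lem}
\begin{proof}
We have to show that $|\eta|^2\ge\langle\eta,\om_j\rangle$, with equality only for $\eta=0,\om_j$. Write $\eta=\sum n_i\om_i$ and $y_i=\langle\eta,\om_i\rangle$, and set $y_0=y_{l+1}=0$. Then $n_i=b_iy_i-y_{i-1}-y_{i+1}$ and $|\eta|^2=\sum n_iy_i$.

If $t>0$ and $I_t=\{i:y_i\ge t\}$ is nonempty, then $\sum_{I_t}n_i$ is a positive integer. Indeed, it is the sum of the terms $(b_i-2)y_i$ for $i\in I_t$ and of the differences $y_i-y_{i'}$ for $i\in I_t$ adjacent to $i'\notin I_t$. Integrating in $t$, and doing the same for $-\eta$, we get $|\eta|^2\ge\max y_i\ge y_j$.

Suppose that equality holds and $\eta\ne0$. Then $y_j$ is the maximum, and the $n_i$ have sum $1$ over $I_{y_j}$. They are nonnegative there, and positive at the ends of each interval of $I_{y_j}$. Hence $I_{y_j}=\{j\}$ and $n_j=1$. Equality holds also for $\om_j-\eta$, whose $j$-th coordinate is $0$. So $\om_j-\eta=0$.
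\end{proof}

\begin{lem}\label{local}
Write $U=U_x$ and $Z=Z_x$. Let $\xi$ be $0$ or $\pm\om_j$, or let $Z$ be of type $[5]$ or $[4,2]$ and $\xi=\pm(K_Y+Z)$. Then:
\begin{itemize}
\item[i)] sections of $\xi$ extend from $U\setminus Z$ to $U$, and an extension of $\OO_U$ by $\xi$ that splits on $U\setminus Z$ is split;
\item[ii)] $H^1(U,\xi)=H^1(Z,\xi|_Z)$. This space is $\C$ for $\xi=K_Y+Z$, and is $0$ in the other cases.
\end{itemize}
\end{lem}
\begin{proof}
Let $D=\sum d_iE_i>0$, and set $d_0=d_{l+1}=0$. Then
$$-D^2=\sum(d_i-d_{i+1})^2+\sum(b_i-2)d_i^2\ge2\max d_i+\sum(b_i-2)d_i^2.$$
This exceeds $|\xi D|$, which is $0$, $d_j$ or $d_1+d_l$. So $\xi+D$ is negative on some component of $D$, and by induction $H^0(D,(\xi+D)|_D)=0$ for all $D>0$. Sections over $U\setminus Z$ have at worst poles along $Z$, so i) follows.

For $m\ge1$ the bundle $\xi-mZ$ has degree $\ge0$ on all components of $Z$, except possibly for degree $-1$ on one of them. Hence $H^1(Z,(\xi-mZ)|_Z)=0$. The same holds for $m=0$ unless $\xi|_Z=K_Z$. The theorem on formal functions gives ii).
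\end{proof}

\begin{prop}\label{disc}
Let $F$ be a torsion free sheaf of rank $2$ on $Y$. There are classes $\xi_x\in\Pic(U_x)$, congruent to $c_1(F)$ modulo $2$, and an integer $\ell\ge0$ such that
$$\Delta(F)=\frac{\Delta(F^\sharp)}{|G|}+\lambda(F),\qquad\text{where }\ \lambda(F)=\sum_x|\xi_x|^2+4\ell.$$
If $\ell=0$, then $F$ is locally free, and $F|_{U_x}$ is an extension of two line bundles with difference $\xi_x$ that splits off $Z_x$.
\end{prop}
\begin{proof}
Passing to $F^{\vee\vee}$ lowers $\Delta$ by four times the colength, so we may assume that $F$ is locally free. Near a point of $S$ over $x$, the bundle $F^\sharp$ is a sum of two equivariant line bundles. Saturating the first one we get an exact sequence on $U_x$,
$$0\to L_1\to F\to I_W\otimes L_2\to0,$$
which splits off $Z_x$. Set $\xi_x=L_1-L_2$.

Choose a smooth surface, obtained from $S$ by blowing up over the fixed points, that maps to $Y$. There the pull-backs of $F$ and $F^\sharp$ are identified off the exceptional curves. Their difference is thus a class in $K$-theory supported on these curves. Its Chern character is a sum of local terms, which are additive in the above sequences. So the contribution of $x$ to $\Delta(F)-\Delta(F^\sharp)/|G|$ is the same as for $L_1\oplus(I_W\otimes L_2)$, namely $|\xi_x|^2+4\,\mathrm{length}(W)$.
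\end{proof}

\section{The bundles}

We choose a line bundle $M$ on $S$ and a two-dimensional subspace $V\subset H^0(M)$ on which $G$ acts projectively. Then $\EE=V^\vee\otimes M$ is $G$-linearized. We define a bundle $F_0$ on $Y$ with $F_0^\sharp=\EE$ by prescribing on each $U_x$ a sum of two line bundles with the correct weights. We write $\xi^0_x$ for their difference, and we set
$$L=c_1(F_0),\qquad n=c_2(F_0),\qquad H=K_Y+L.$$
Since $\Delta(\EE)=0$, we have $\Delta(F_0)=\sum|\xi_x^0|^2$. There are two types of bundles.
\medskip

\noindent{\bf Type I:} Here $p$ is arbitrary, $M=\OO(3,2)$ and $V=H^0(M)$. Involutions have trace $0$ on $V$, and for $p$ odd $r$ has weights $\pm u$ by (\ref{phi}). In particular $V$ is irreducible. At the fixed points of the involutions and at $P_1,P_2$, the bundle $\EE\otimes K_S^{-1}$ has weights $0,1$. So for all $x$ we can take
$$F_0|_{U_x}=K_Y\oplus(K_Y-\om_l).$$
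Write $L=2K_Y+\Phi$. Then $\Phi^\sharp$ has class $(2,0)$ and $\Phi_x=-\om_l$. By (\ref{toric}), a node contributes $1/2$ to $\sum|\om_l|^2$ and $0$ to $\sum\langle K_Y,\om_l\rangle$. For $p$ odd, the other two points together contribute $1$ and $1-2/p$. Hence (\ref{inter}) gives $\Phi^2=-3$ and $K_Y\Phi=1$ for all $p$. It follows that
\begin{equation}\label{numI}
\begin{gathered}
\Delta(F_0)=3,\qquad n=k+1,\qquad\chi(F_0)=1,\\
H^2=9k+3,\qquad HK_Y=3k+1,\qquad\chi(H)=3n-1.
\end{gathered}
\end{equation}
\smallskip

\noindent{\bf Type II:} This type is defined only when $k=-1$. Then $p$ is odd, and the two chains that are not nodes have five components in all. They are dual Hirzebruch--Jung chains, so each has $\sum(b_i-1)=4$. Up to reversal, the possible pairs are
$$[5],\ [2,2,2,2];\qquad[4,2],\ [2,2,3];\qquad[3,3],\ [2,3,2],$$
with determinants $5,7,8$. After exchanging $P_1$ with $P_2$, or the two generators of $\Pic(S)$, we may assume $(p,a)=(5,1)$ or $(7,2)$. Let $U_1,U_2$ be the neighbourhoods corresponding to $P_1,P_2$, and let $Z\subset U_1$ be the chain $[5]$ or $[4,2]$.

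We take $M=\OO(3,3)$. By (\ref{phi}), the weights of $H^0(M)$ are $\pm u\pm v$. Let $V$ be the subspace with weights $\pm(u+v)$. It is irreducible and occurs with multiplicity one. The bundle $\EE$ has weights $1+a,\,2+2a$ at $P_1$ and $2-a,\,1-2a$ at $P_2$. At the nodes we define $F_0$ as in type I, and we set
$$F_0|_{U_1}=K_Y\oplus(2K_Y+Z),\qquad
F_0|_{U_2}=\begin{cases}\om_1\oplus(\om_1-\om_2)&\text{if }p=5,\\ \OO\oplus\om_2&\text{if }p=7.\end{cases}$$
Notice that $(F_0\otimes K_Y^{-1})|_Z=\OO_Z\oplus K_Z$.

Put $\beta=L-K_Y$, so that $\beta^\sharp$ has class $(4,4)$. The four nodes contribute $2$ to each of $\sum|\xi_x^0|^2$ and $\sum|\beta_x|^2$. The other local terms are:
$$\begin{array}{c|c|c|c|c|c}
p&\text{chain}&|\xi^0_x|^2&\beta_x&|\beta_x|^2&\langle K_Y,\beta_x\rangle\\ \hline
5&[5]&4/5&\om_1&1/5&3/5\\
5&[2,2,2,2]&6/5&2\om_1-\om_2&2&0\\ \hline
7&[4,2]&8/7&\om_1-\om_2&4/7&2/7\\
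7&[2,2,3]&6/7&\om_2-\om_3&5/7&-1/7
\end{array}$$
In both cases (\ref{inter}) gives $\beta^2=-1$ and $K_Y\beta=1$, so $L^2=K_YL=0$. Therefore
\begin{equation}\label{numII}
\begin{gathered}
\Delta(F_0)=4,\qquad n=1,\qquad\chi(F_0)=\chi(H)=1,\qquad H^2=-1,\\
(\beta Z,HZ)=(1,7)\ \text{ if }p=5,\qquad(\beta Z,HZ)=(0,4)\ \text{ if }p=7.
\end{gathered}
\end{equation}
\smallskip

We now fix one of the two types. Let $F$ be a torsion free sheaf of rank $2$ on $Y$ with $c_1=L$ and $c_2=n$. In type I we call every such sheaf {\em special}. In type II we have $\chi((F\otimes K_Y^{-1})|_Z)=0$, and we call $F$ {\em special} if $(F\otimes K_Y^{-1})|_Z$ has nonzero cohomology. In both types $F_0$ is special.

\begin{lem}\label{special}
If $F$ is special, then $\Delta(F^\sharp)\le0$. If equality holds, then $F$ is locally free and $F|_{U_x}\cong F_0|_{U_x}$ for every $x$.
\end{lem}
\begin{proof}
We use Proposition \ref{disc}, where $\Delta(F)=\Delta(F_0)\le4$. The nodes contribute at least $2$ to $\lambda(F)$, so $\ell>0$ implies $\Delta(F^\sharp)<0$. Assume $\ell=0$. We claim that $|\xi_x|\ge|\xi_x^0|$, with equality only for $\xi_x=\pm\xi^0_x$.

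This is Lemma \ref{short}, except on $U_1$ in type II. For $p=5$ the relevant classes are $2i\om_1$, of square norm $4i^2/5$. For $p=7$ they are $i\om_1+j\om_2$ with $i,j$ odd, of square norm $(2i^2+2ij+4j^2)/7$. So the only possible exceptions are $\xi_x=0$ and $\xi_x=\pm(\om_1-\om_2)$, respectively. In these cases $(F\otimes K_Y^{-1})|_Z$ is an extension of two line bundles of degree $-1$, respectively of bidegrees $(0,-1)$ and $(-1,0)$. They have no cohomology, so $F$ is not special. This proves the claim, and hence the inequality.

If equality holds, the two line bundles on $U_x$ have sum $L$ and difference $\pm\xi_x^0$. So they are the summands of $F_0$, and the extension splits by Lemma \ref{local}, i).
\end{proof}

The class $\pi^*K_\Si$ is nef and big. The hyperplanes $\gamma^\perp$, with $\gamma\in\Pic(Y)$ and $-4\le\gamma^2<0$, are locally finite in the positive cone. So we can fix an ample line bundle $A$ on $Y$, with $LA>1$, such that
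\begin{equation}\label{pol}
\gamma^2\ge-4\ \text{ and }\ K_S\gamma^\sharp>0\quad\Longrightarrow\quad A\gamma>0.
\end{equation}

\begin{prop}\label{unique}
\begin{itemize}
\item[i)] $F_0$ is slope stable for $A$, and it is the only special slope semistable sheaf.
\item[ii)] $h^0(F_0)=1$ and $h^1(F_0)=h^2(F_0)=0$.
\item[iii)] $H^2(\End F_0)=0$. In type I, $H^1(\End F_0)=0$. In type II, restriction to $Z$ identifies $H^1(\End F_0)$ with $H^1(Z,\mathcal Hom(\OO_Z,K_Z))=\C$.
\end{itemize}
\end{prop}
\begin{proof}
i) Saturated subsheaves of rank one of $F$ correspond to $G$-invariant ones of $F^\sharp$. If such a subsheaf has first Chern class $C$, then $(2C-L)^2\ge-\Delta(F)\ge-4$. Since $V$ is irreducible, every invariant subsheaf of rank one of $\EE$ has slope less than that of $\EE$. So $F_0$ is stable by (\ref{pol}).

Let $F$ be special and semistable. The maximal destabilizing subsheaf of $F^\sharp$ would be invariant, so $F^\sharp$ is semistable by (\ref{pol}). By Lemmas \ref{flat} and \ref{special}, $F^\sharp=V'^\vee\otimes M$ for a two-dimensional space $V'$, and $F\cong F_0$ on every $U_x$. Every element of $G$ has a fixed point. Comparing the fibres there, we see that $V'$ and $V$ have the same character. So $F^\sharp\cong\EE$ equivariantly, and $F\cong F_0$ off the exceptional curves. This isomorphism and its inverse extend by Lemma \ref{local}, i).

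ii) The space $H^0(F_0)$ is contained in $H^0(\EE)^G=\C$. Moreover $\Hom(F_0,K_Y)\subset\Hom(\EE,K_S)=0$ and $\chi(F_0)=1$.

iii) By Lemma \ref{local}, i), $\pi_*\End F_0$ is the invariant direct image of $\End\EE\cong\OO_S^4$. So it has no $H^1$ and no $H^2$. The Leray spectral sequence gives $H^2(\End F_0)=0$ and $H^1(\End F_0)=H^0(R^1\pi_*\End F_0)$. Now apply Lemma \ref{local}, ii).
\end{proof}

\section{The count}

We first recall the results that we need. A {\em pair} $(F,s)$ consists of a torsion free sheaf $F$ on $Y$ and a section $s\ne0$. Let $\delta$ be a rational polynomial of degree $\le1$ with positive leading coefficient. A pair of rank $2$ is {\em $\delta$-semistable} if
$$2(P_{F'}+\epsilon\delta)\le P_F+\delta$$
for all subsheaves $F'$ of rank one. Here $P$ is the Hilbert polynomial with respect to $A$, and $\epsilon$ is $1$ if $s$ factors through $F'$ and $0$ otherwise. Let $\MM_\delta$ be the moduli space of $\delta$-semistable pairs with $c_1=L$ and $c_2=n$. The value $\delta$ is {\em critical} if there are strictly semistable pairs. There are finitely many critical values, and $\MM_\delta$ is constant between them.

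\begin{thm}[Mochizuki]\label{moc}
Let $Y$ be a smooth projective surface with $p_g=q=0$. If $\delta$ is not critical, then $\MM_\delta$ is projective. It has a perfect obstruction theory with virtual tangent bundle
\begin{equation}\label{Tvir}
R\Gamma(Y,\FF)-\RHom_Y(\FF,\FF),
\end{equation}
where $\OO\to\FF$ is the universal pair. The same holds for pairs of rank one.

Let $\Theta(\FF)$ be a polynomial in the K\"unneth components of $\mathrm{ch}(\FF)$, invariant under twisting $\FF$ by line bundles from the base. The change of $\int_{[\MM_\delta]^{\rm vir}}\Theta$ at a critical value $\delta$ is a sum of terms indexed by the numerical types of the decompositions
$$F_1\oplus F_2=I_{W_1}(C)\oplus I_{W_2}(L-C),\qquad P_{F_1}+\delta=P_{F_2}.$$
Each term is an integral over the product of the virtual class of the pairs $(F_1,s)$ with the Hilbert scheme of the $W_2$. The integrand is a residue of $\Theta(\FF_1\oplus\FF_2)$ divided by an Euler class, both taken equivariantly for the scaling of the summands.
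\end{thm}

This is the transition formula of \cite{Mo} under the $2$-stability condition, which always holds in rank $2$ (see \S\S1.2.1 and 1.3.1 of the arXiv version). Mochizuki uses oriented reduced pairs. Since $q=0$, these form a $\mu_2$-gerbe over $\MM_\delta$, and this only changes all the integrals by a factor $2$.

We also use the fact that the virtual class of a projective scheme depends only on the class of the virtual tangent bundle in $K$-theory (\cite{Si}).

Finally, let $\nu_n=\int_{Y^{[n]}}s_{2n}(H^{[n]})$ be the top Segre number. Write $d=H^2$, $t=HK_Y$ and $e=c_2(Y)=12-k$. Then (\cite[\S4]{Le}):
\begin{equation}\label{segre}
\begin{gathered}
\nu_1=d,\qquad2\nu_2=d^2-10d-5t-k+e,\\
6\nu_3=d^3-30d^2+224d-3d(5t+k-e)+192t+56k-40e.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}]
We assume (\ref{hyp}) and reach a contradiction in four steps.

The virtual dimension of $\MM_\delta$ is $\chi(F_0)-\chi(\End F_0)=\Delta(F_0)-3$. It is $0$ in type I, and we set $\Theta=1$. It is $1$ in type II, and we set
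$$\Theta=-c_1\big(R\Gamma(Z,\FF\otimes K_Y^{-1})\big).$$
The complex here has rank $0$. So $\Theta$ is the class of a determinant line bundle with a canonical section, which vanishes exactly at the special sheaves. In both types we write $J(\delta)=\int_{[\MM_\delta]^{\rm vir}}\Theta$.

\begin{step}\label{small}
If $\delta$ is a small constant, then $J(\delta)=1$.
\end{step}
For such $\delta$ the sheaf of a semistable pair is semistable, and every pair with slope stable sheaf is stable. By Proposition \ref{unique}, i) and ii), exactly one point of $\MM_\delta$ has a special sheaf. Near this point $\MM_\delta$ is isomorphic to the deformation space of $F_0$.

By Proposition \ref{unique}, iii), in type I the space $\MM_\delta$ is a reduced point. In type II it is a smooth curve near $F_0$. The derivative there of the canonical section is the cup product
$$H^1(\End F_0)\to\Hom(H^0(\OO_Z),H^1(K_Z)),$$
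which is an isomorphism. So the section has a single, simple zero.

\begin{step}\label{walls}
The terms of Theorem \ref{moc} with $C\ne0$ vanish.
\end{step}
We may assume that $C$ is effective, since otherwise there are no pairs $(F_1,s)$. Put $F=F_1\oplus F_2$ and $\gamma=L-2C$. Then $\gamma^2\ge-4$ and $A\gamma\ge0$, so $K_S\gamma^\sharp\ge0$ by (\ref{pol}).

Suppose that no sheaf $F_1\oplus F_2$ of the given numerical type is special. Then we are in type II and the complex defining $\Theta$ is acyclic. So $\Theta(\FF_1\oplus\FF_2)$ vanishes equivariantly, and the term is zero.

Suppose now that $F$ is special. By Lemma \ref{special}, $(\gamma^\sharp)^2=-\Delta(F^\sharp)\ge0$. Together with $K_S\gamma^\sharp\ge0$, this shows that both coordinates of $\gamma^\sharp=2(M-C^\sharp)$ are nonnegative.

They are not both zero. Otherwise $\gamma^\sharp$ would be given by a character of $G$, and we would be in the equality case of Lemma \ref{special}. The two weights of $\EE$ are distinct at every fixed point. So this character would be nontrivial on every subgroup of $G$ of prime order, which is impossible.

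Hence the class $(c,d)$ of $C^\sharp$ satisfies $0\le c,d\le3$ and $(c,d)\ne(3,3)$. It is not $(2,2)$, since $p_g(S)=0$. We claim that $\chi(\OO_Y(C))\le0$. If $(c,d)=(0,0)$, then $C$ is exceptional, so $C^2<0\le K_YC$ and the claim follows from Riemann--Roch. Otherwise, notice that $\pi_*\OO_Y(C)$ has finite colength in the invariant direct image of $C^\sharp$, and that $R^1\pi_*\OO_Y(C)$ has finite length. So $\chi(\OO_Y(C))\le\chi^G(C^\sharp)\le0$ by Lemma \ref{chi}.

Let $n_1$ be the length of $W_1$. The space of pairs $(F_1,s)$ is the zero scheme in $|C|\times Y^{[n_1]}$ of the natural section of $\OO(C)^{[n_1]}(1)$, where $\OO(1)$ comes from $|C|$. As $h^2(\OO_Y(C))=0$, its virtual tangent bundle (\ref{Tvir}) is
$$T_{|C|\times Y^{[n_1]}}-\OO(C)^{[n_1]}(1)-H^1(\OO_Y(C))\otimes\OO(1).$$
So its virtual class is divisible by $c_1(\OO(1))^{h^1(C)}$. By the claim $h^1(C)\ge h^0(C)>\dim|C|$, so the virtual class is zero.

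\begin{step}\label{large}
Let $\delta_\infty(m)=(LA-1)m$. In type I, $J(\delta_\infty)=\nu_n$ if $n\ge1$, and $J(\delta_\infty)=0$ if $n<0$. In type II, $J(\delta_\infty)=(\beta Z+1)H^2+HZ$.
\end{step}
The linear coefficient of a critical value is $LA-2CA$, so $\delta_\infty$ is not critical. The stability condition for the subsheaves containing $s$ says that $s$ vanishes on no curve. So $F$ is an extension
$$0\to\OO_Y\xrightarrow{\ s\ }F\to I_W(L)\to0,\qquad W\in Y^{[n]}.$$
The condition for the other subsheaves says that no subsheaf of finite colength of $I_W(L)$ lifts to $F$. This means that the extension is not split, because $\mathrm{Ext}^1(T,\OO_Y)=0$ for $T$ of finite length. In particular $\MM_{\delta_\infty}$ is empty if $n<0$.

Let $n\ge1$. The extensions are classified by $H^1(I_W(H))^\vee$, and $h^2(H)=0$. Let $\II$ be the universal ideal sheaf. On $Y^{[n]}$ the complex $R\Gamma(Y,\II(H))$ is represented by a map $H^0(H)\otimes\OO\to\WW$, where $\WW$ is an extension of $H^1(H)\otimes\OO$ by $H^{[n]}$. So $\MM_{\delta_\infty}\subset\pp(\WW)$ is the zero scheme of a section of $H^0(H)^\vee\otimes\OO(1)$.

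The universal sheaf has class $\OO+\II(L)\otimes\OO(-1)$. By Serre duality, (\ref{Tvir}) equals
$$T_{Y^{[n]}}+\WW^\vee(1)-\OO-H^0(H)^\vee\otimes\OO(1)=T_{\pp(\WW)}-H^0(H)^\vee\otimes\OO(1).$$
Thus the virtual class pushes forward to $h^{h^0(H)}$ on $\pp(\WW)$, where $h=c_1(\OO(1))$. The bundles $\WW$ and $H^{[n]}$ have the same Chern classes. In type I this gives $\nu_n$.

In type II we have $Y^{[n]}=Y$, and $\WW$ has rank $h^0(H)$ and total Chern class $1+H$. So $h^{h^0(H)}$ and $h^{h^0(H)+1}$ push forward to $H$ and $H^2$ on $Y$. Up to a trivial summand, the complex defining $\Theta$ has class
$$\big(\chi(\beta|_Z)\,\OO_Y-\OO_Z(\beta)\big)\otimes\OO(-1).$$
Hence $\Theta=(\beta Z+1)h+Z$, and the formula follows.

\begin{step}
Conclusion.
\end{step}
All the terms at critical values smaller than $\delta_\infty$ have $C\ne0$. So $J(\delta_\infty)=1$ by Steps \ref{small} and \ref{walls}. In type I, Step \ref{large} together with (\ref{numI}) and (\ref{segre}) gives
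$$\begin{array}{c|cccc}
k&2&1&0&\le-2\\ \hline
(d,t,e)&(21,7,10)&(12,4,11)&(3,1,12)&\\
J(\delta_\infty)&15&7&3&0
\end{array}$$
Therefore $k=-1$, and type II is defined. For type II, Step \ref{large} and (\ref{numII}) give $J(\delta_\infty)=5$ if $p=5$, and $J(\delta_\infty)=3$ if $p=7$. This is the required contradiction.
\end{proof}

\section{Automorphisms and fundamental groups}

\begin{proof}[Proof of Corollary \ref{cyclic}]
The first statement follows from Theorem \ref{A}. Let $G_0$ be the subgroup acting trivially on $H^2(S,\Z)$. It has index $\le2$, since automorphisms fix $K_S$. By Lemma \ref{fixed}, i), every $g\ne1$ in $G_0$ has four fixed points, and the stabilizer of a point acts freely on the nonzero tangent vectors.

The group $G_0$ contains no subgroup $\Z_p^2$. For $p=2$ this is Theorem \ref{A}. For $p$ odd, such a subgroup would fix one of the four fixed points of any of its nontrivial elements, and it cannot act freely on $\C^2\setminus\{0\}$. So the abelian subgroups of $G_0$ are cyclic, and it suffices to show that $G_0$ is abelian.

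Assume that $|G_0|$ is odd. Then the Sylow subgroups are cyclic, so $G_0$ has a normal subgroup of prime order, unless it is trivial. It permutes the four fixed points of this subgroup, hence it fixes one of them. A subgroup of odd order of $GL(2,\C)$ is abelian.

Assume that $|G_0|$ is even, and let $\si$ be the involution. It is central, so $\langle g,\si\rangle$ is cyclic for every $g\in G_0$. A generator of this group has the same four fixed points as $\si$. Thus $G_0$ fixes these four points. Linearize each line bundle so that $G_0$ acts trivially on its fibre at the first point. The fibres at the other points give characters of $G_0$. If an element of prime order $p$ were in the kernel of all of them, the localization formula would show that all intersection numbers on $S$ are divisible by $p$. This contradicts unimodularity. So $G_0$ is abelian.
\end{proof}

\begin{proof}[Proof of Corollary \ref{godeaux}]
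Let $S\to\Si$ be such a cover, with $S$ a simply connected fake quadric. It restricts to the universal cover of the smooth locus of $\Si$. So it is Galois, of degree $8/K_\Si^2$. In both cases there are twelve points of $S$ whose stabilizer has even order. An involution fixes only four points, so $S$ has at least three involutions, against Theorem \ref{A}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We repeat the argument for $p=2$ and type I, indicating the changes. Let $T=T_1\oplus T_2\oplus T_3$ be the torsion subgroup of $\Pic(S)$, where $T_i$ is dual to $N_i$. Since $|T|$ is odd, Smith's inequality applies to involutions as before. So they have four fixed points and act trivially on $\Pic(S)/T$. As $T^G=0$ and $H^1(G,T)=0$, we get $\Pic(S)=\Pic(S)^G\oplus T$. We denote the elements of $\Pic(S)^G$ by $\OO(c,d)$. Then Lemma \ref{fixed}, iii), iv) and Lemma \ref{chi} are unchanged.

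Subgroups of odd order of $SO(3)$ are cyclic, so there is again no stable bundle of rank $2$ with $\Delta=0$. Also $H^1(\tau)=0$ for $\tau\in T$, because $\pi_1(S)$ is finite. So in Lemma \ref{flat}, i), the bundle is now $N\oplus(N+\tau)$ with $\tau\in T$. The proof of ii) gives $h^0(M+\tau)=2$ for $M=\OO(3,2)$ and all $\tau\in T$.

The construction of $F_0$, Lemma \ref{special} and Steps \ref{walls} and \ref{large} are unaffected. Hence $J(\delta)=15$ for small $\delta$.

As in Proposition \ref{unique}, a semistable sheaf $F$ is determined by $F^\sharp$. The latter is a $G$-bundle $E=(M+\tau)\oplus(M-\tau)$ with the same equivariant determinant as $\EE$. For $\tau=0$ we get only $\EE$.

If $\tau\ne0$, then $G$ preserves $\{\tau,-\tau\}$, so $\tau\in T_i$ for some $i$. Let $\si_i$ be the involution fixing $\tau$. Then $E$ is induced from one of the two $\si_i$-linearizations of $M+\tau$, and the two induced bundles are not isomorphic. Both have the required determinant. Indeed, the other two involutions generate $G$ and exchange the summands, so at their fixed points they act on $\det E$ by $-1$, as they do on $\det\EE$.

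Each of these bundles has no invariant line subbundle of the same slope. So it defines a stable bundle $F$ on $Y$, isomorphic to $F_0$ on every $U_x$. The trace of $\si_i$ on $H^0(M+\tau)$ is $0$, as in Lemma \ref{fixed}, iv). Hence $H^0(E)^G=\C$; moreover $H^1(\End E)=0$. The proof of Proposition \ref{unique} now shows that $F$ gives one reduced point of $\MM_\delta$.

There are $(|T_i|-1)/2$ pairs $\{\tau,-\tau\}$ in $T_i\setminus\{0\}$, and each gives two points. Therefore $15=1+\sum_i(|T_i|-1)$.
\end{proof}

\end{document}
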